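\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Superlimit models and superstability: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that a complete first order theory $T$ has a superlimit model
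in $\lambda\ge|T|+\beth_\omega$ iff $T$ is superstable and
$\lambda\ge|D(T)|$. We give a short proof which treats all unsuperstable
theories at once and quotes only textbook results.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0 \quad Introduction
\begin{enumerate}
\item[] [The theorem, the earlier proof, and the facts we quote.]
\end{enumerate}

\noindent \S1 \quad On copies of a superlimit model
\begin{enumerate}
\item[] [Using coheirs we build a copy in which each tuple has a finite
support.]
\end{enumerate}

\noindent \S2 \quad A covering claim
\begin{enumerate}
\item[] [We prove the one instance of the revised GCH that is needed.]
\end{enumerate}

\noindent \S3 \quad On unsuperstable $T$
\begin{enumerate}
\item[] [A copy from \S1 omits a type which a copy built by a long chain
must realize. We then recover the non-existence results for
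$\lambda=\lambda^{\aleph_0}$, and for unstable $T$ in every
$\lambda\ge|T|+\aleph_1$.]
\end{enumerate}

\section{Introduction}

\noindent \S(0A) \quad Background and Content

\smallskip
A superlimit model is a universal model whose isomorphism type survives
unions of chains. The notion comes from abstract elementary classes
\cite{Sh:88}. For superstable $T$ the saturated models are examples, and the
main theorem of Shelah \cite[0.1]{Sh:868} says that from $\beth_\omega$ on no
other theories have them.

\begin{conclusion}\label{main}
For $\lambda\ge|T|+\beth_\omega$ the following are equivalent:
\begin{enumerate}
\item[$(a)$] $T$ has a superlimit model of cardinality $\lambda$;
\item[$(b)$] $T$ is superstable and $|D(T)|\le\lambda$.
\end{enumerate}
\end{conclusion}

The implication $(b)\Rightarrow(a)$ is classical, and the work lies in
excluding unsuperstable $T$. In \cite[3.1]{Sh:868} this is done in two cases.
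The unstable case rests on the many-models theorem for
Ehrenfeucht--Mostowski models in a vocabulary of size $\lambda$
(\cite[III]{Sh:300}, \cite{Sh:E59}). The stable case rests on templates for
trees with $\omega+1$ levels, averages of indiscernible sets, and the revised
GCH theorem \cite{Sh:460}.

Here one argument covers both cases. It needs no many-models theorem, no
templates or tree indiscernibles, and no forking. We take an ordinary
indiscernible sequence of length $\kappa$ and attach a countable type
$p_\eta$ to each increasing $\eta\in{}^\omega\kappa$. A superlimit model has
a copy which realizes the $p_\eta$ along a ladder system and omits those with
a different supremum. It also has a copy in which, among stationarily many
tuples, some stationarily many have all their limit types realized. The two
properties are incompatible. The covering property behind the second copy is
proved in \S2, in about a page.

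Several ideas are borrowed. The plan of comparing a directed union with the
union of a $\kappa^+$-chain, by means of ladders and a covering property, is
that of the stable case in \cite{Sh:868}. Claim \ref{cover} is a case of
Shelah's revised GCH, and its proof is a pared-down form of his proof in
\cite[\S1]{Sh:829}; see \cite{Ei} for another approach. The system in Claim
\ref{free} imitates the independent systems of \cite[XII]{Sh:c}, with the
coheirs of \cite{LP} in place of non-forking. The cuts used for \ref{non}(3)
come from \cite[III]{Sh:300}. Our contribution is the use of \ref{free} in
place of templates, the resulting uniform proof of \ref{non}(1), and the
direct proof of \ref{non}(3). We do not deal with the consistency results or
the weaker limit notions of \cite{Sh:868}.

\bigskip
\noindent \S(0B) \quad Basic Definitions

\begin{notation}
1) $T$ is a complete first order theory with infinite models, $\tau_T$ is its
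vocabulary, and $\lambda\ge|T|$ is infinite. $D(T)$ is the set of complete
types over $\emptyset$ in finitely many variables.

\noindent
2) Barred letters are finite tuples, and $\bar a\in N$ means that $\bar a$ is
a tuple from $N$. We write $\nu\triangleleft\eta$ when $\nu$ is an initial
segment of $\eta$.
\end{notation}

\begin{definition}
A model $M$ of $T$ of cardinality $\lambda$ is \emph{superlimit} when:
\begin{enumerate}
\item[$(a)$] each model of $T$ of cardinality $\lambda$ embeds elementarily
into $M$;
\item[$(b)$] the union of any continuous elementary chain of models
isomorphic to $M$, of limit length $<\lambda^+$, is isomorphic to $M$.
\end{enumerate}
\end{definition}

It does not matter whether chains are strictly increasing, since repetitions
can be deleted. Besides compactness, Skolem functions, indiscernible
sequences and coheirs, we use the following standard facts.

\begin{fact}\label{facts}
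1) {\rm(\cite[II, \S2]{Sh:c})} If $T$ is unstable, there are
$\varphi(\bar x,\bar y)$ and tuples $\bar a_i$ $(i<\omega)$ in a model of $T$
with $\models\varphi[\bar a_i,\bar a_j]\Leftrightarrow i<j$.

\noindent
2) {\rm(\cite[VII, \S3]{Sh:c}; taken as the definition in
\cite[\S1]{Sh:E59})} If $T$ is not superstable, whether stable or not, there
are formulas $\varphi_k(\bar x,\bar y_k)$ and, in a model of $T$, tuples
$\bar b_\eta$ $(\eta\in{}^\omega\omega)$ and $\bar a_\nu$
$(\nu\in{}^{k+1}\omega,\ k<\omega)$ such that
\[
\models\varphi_k[\bar b_\eta,\bar a_{(\eta\rest k)^\frown\langle i\rangle}]
\quad\Leftrightarrow\quad i=\eta(k).
\]

\noindent
3) {\rm(\cite[III, \S3, \S5]{Sh:c})} If $T$ is superstable and
$\lambda\ge|T|+|D(T)|+2^{\aleph_0}$, then $T$ has a saturated model of
cardinality $\lambda$, and the union of an elementary chain of
$\lambda$-saturated models of $T$ is $\lambda$-saturated.
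\end{fact}

From set theory (see \cite{Je}) we use Fodor's lemma, the Erd\H os--Rado
relation $(2^\mu)^+\to(\omega)^2_\mu$, and Ulam's theorem that a stationary
subset of a successor cardinal $\kappa$ splits into $\kappa$ stationary sets.

\begin{proof}[Proof of \ref{main}, given \ref{non}(1)]
Assume $(b)$. The saturated model from \ref{facts}(3) is universal, and by
\ref{facts}(3) and the uniqueness of saturated models it is superlimit.
Assume $(a)$. A universal model realizes every member of $D(T)$, so
$|D(T)|\le\lambda$, and $T$ is superstable by \ref{non}(1).
\end{proof}

\section{On copies of a superlimit model}

\begin{notation}\label{setting}
1) In this section $M$ is a superlimit model of $T$ of cardinality $\lambda$,
and $T^*\supseteq T$ is a complete theory with Skolem functions,
$|T^*|\le\lambda$. We work in a $\lambda^+$-saturated model $\gC^*$ of $T^*$,
whose $\tau_T$-reduct is $\gC$.

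\noindent
2) $\Sk(A)\prec\gC^*$ is the Skolem hull of $A$. We write
$\bar a\equiv_A\bar b$ when $\bar a,\bar b$ have the same type over $A$ in
$\gC^*$. Otherwise, a \emph{type} is a consistent set of $\tau_T$-formulas
with parameters, in finitely many variables.

\noindent
3) A \emph{copy} is an $N\prec\gC$ which is isomorphic to $M$.
\end{notation}

\begin{observation}\label{obs}
1) Given a set $A$ of size $\le\lambda$ and at most $\lambda$ types over $A$,
some copy includes $A$ and realizes all these types.

\noindent
2) If $|S|\le\lambda$ and $N_u$ is a copy for each finite $u\subseteq S$,
with $N_u\subseteq N_v$ for $u\subseteq v$, then $\bigcup_uN_u$ is a copy.
\end{observation}

\begin{proof}
1) Take $N\prec\gC$ of cardinality $\lambda$ which includes $A$ and realizes
the types. Embed $N$ elementarily into $M$, and extend the inverse map to an
elementary embedding of $M$ into $\gC$.

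2) This is the usual passage from chains to directed unions \cite{Iw}. By
induction on $|Z|$, the set $N_Z=\bigcup\{N_u:u\subseteq Z\text{ finite}\}$
is a copy for each $Z\subseteq S$. Indeed, an infinite $Z$ is the union of a
continuous chain of $|Z|$ smaller sets.
\end{proof}

\begin{claim}\label{free}
Assume $E\subseteq\gC^*$ and $|E|,|S|\le\lambda$. For $s\in S$ let
$A_s\subseteq E$ and let $p_s$ be a type over $\Sk(A_s)$. For finite
$u\subseteq S$ put $A_u=\bigcup_{s\in u}A_s$. Then there is a copy $N$ such
that:
\begin{enumerate}
\item[$(a)$] $N$ includes $\Sk(A_s)$ and realizes $p_s$, for every $s\in S$;
\item[$(b)$] for every $\bar c\in N$ there is a finite $u\subseteq S$ such
that for all $\bar e,\bar e'\in E$
\[
\bar e\equiv_{A_u}\bar e'\quad\Rightarrow\quad\bar e\equiv_{\bar c}\bar e'.
\]
\end{enumerate}
\end{claim}

\begin{proof}
List the finite subsets of $S$ as $\langle u_i:i<i_*\rangle$, smaller sets
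first. We choose copies $N_{u_i}$ by induction on $i$. For $v=u_i$ let
\[
B_i=\Sk\Bigl(A_v\cup\bigcup_{w\subsetneq v}N_w\Bigr),\qquad
C_i=\Sk\Bigl(E\cup\bigcup_{j<i}N_{u_j}\Bigr).
\]
By \ref{obs}(1) some copy $N'\supseteq B_i$ realizes $p_s$ for $s\in v$. As
$B_i\prec\gC^*$, the $\gC^*$-type over $B_i$ of an enumeration of $N'$ has a
coheir over $C_i$, that is, a complete extension finitely satisfiable in
$B_i$. Let $N_v$ be a realization of it. Then $N_v$ is the image of $N'$
under an elementary map fixing $B_i$. So it is a copy, it includes $B_i$, and
it realizes $p_s$ for $s\in v$. Moreover
\begin{enumerate}
\item[$(*)$] if $\bar d,\bar d'\in C_i$ and $\bar d\equiv_{B_i}\bar d'$, then
$\bar d\equiv_{N_v}\bar d'$.
\end{enumerate}
[Why? A formula $\vartheta(\bar z,\bar d)\wedge\neg\vartheta(\bar z,\bar d')$
satisfied in $N_v$ would be satisfied in $B_i$.]

By \ref{obs}(2), $N=\bigcup_uN_u$ is a copy, and it satisfies $(a)$. For
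$(b)$ choose $u$ with $\bar c\in N_u$, and assume
$\bar e\equiv_{A_u}\bar e'$. Put
\[
D_i=A_u\cup\bigcup\{N_{u_j}:j<i,\ u_j\subseteq u\}\subseteq C_i.
\]
We show $\bar e\equiv_{D_i}\bar e'$ by induction on $i\le i_*$; this suffices
as $N_u\subseteq D_{i_*}$. Only the step from $i$ to $i+1$ with
$u_i\subseteq u$ needs proof. There $B_i\subseteq\Sk(D_i)$, so
$\bar e\bar d\equiv_{B_i}\bar e'\bar d$ for every $\bar d\in D_i$. By $(*)$
these two tuples have the same type over $N_{u_i}$, which gives
$\bar e\equiv_{D_{i+1}}\bar e'$.
\end{proof}

\section{A covering claim}

\begin{definition}
Let $\kappa_n=\beth_n^+$. A non-empty set $A$ is \emph{$n$-good} when there
is a family $\cF$ of at most $|A|$ functions from $\kappa_n$ to $A$ such that
every $f:\kappa_n\to A$ is covered by at most $\beth_n$ members of $\cF$.
Here ``covered'' means that at each point $f$ agrees with one of them.
Goodness depends only on $|A|$.
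\end{definition}

\begin{claim}[Shelah]\label{cover}
Every cardinal $\lambda>0$ is $n$-good for all large enough $n$.
\end{claim}

\begin{proof}
We use induction on $\lambda$. If $\lambda\le\beth_n$, the constant functions
show that $\lambda$ is $n$-good. So let $\lambda\ge\beth_\omega$. We may
assume that $\lambda$ is not $m$-good for some $m$, and we put $I=\kappa_m$.
Given an ideal $J$ on $I$, call a family of functions on $I$
\emph{separated} if any two distinct members agree only on a set in $J$.

\begin{enumerate}
\item[$(*)_1$] For some proper $\sigma$-ideal $J$ on $I$ there is a separated
family of $\lambda^+$ functions from $I$ to $\lambda$.
\end{enumerate}
[Why? As $\lambda$ is not $m$-good, we can choose $f_\alpha:I\to\lambda$ for
$\alpha<\lambda^+$ so that $f_\alpha$ is not covered by countably many
earlier $f_\beta$. So the sets $\{i:f_\alpha(i)=f_\beta(i)\}$,
$\beta<\alpha$, generate a proper $\sigma$-ideal $J_\alpha$. Since
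$2^{2^{|I|}}<\lambda$, one ideal $J$ equals $J_\alpha$ for $\lambda^+$ many
$\alpha$.]

Fix such a $J$. Write $f<_Jf'$ when $\{i:f(i)\ge f'(i)\}\in J$; this relation
is well founded. For $g:I\to\lambda$ let $P(g)=\prod_{i\in I}(g(i)+1)$. Call
$g$ \emph{large} if $P(g)$ includes a separated family of size $\lambda$.

\begin{enumerate}
\item[$(*)_2$] Every separated $F\subseteq{}^I\lambda$ of size $\lambda^+$
has members $f<_Jf'$ with $f$ large.
\end{enumerate}
[Why? Order $F$ pointwise. For distinct members $f\le f'$ implies $f<_Jf'$,
so this partial order is well founded. Its antichains have size at most
$2^{|I|}$. Otherwise enumerate a larger antichain and colour $\alpha<\beta$
by some $i$ with $f_\alpha(i)>f_\beta(i)$; the Erd\H os--Rado theorem then
gives an infinite decreasing sequence of ordinals. Members of equal rank form
an antichain, so $\lambda^+$ ranks occur. Take $f'$ of rank $\lambda+1$ and
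$f\le f'$ of rank $\lambda$. Below $f$ there are members of all ranks
$<\lambda$, so $f$ is large.]

By $(*)_1$ and $(*)_2$ large functions exist. Let $g$ be a $<_J$-minimal one.
Applying $(*)_2$ again we get
\begin{enumerate}
\item[$(*)_3$] $P(g)$ includes a separated family of size $\lambda$, but none
of size $\lambda^+$.
\end{enumerate}
Shrinking $I$, while keeping $(*)_3$, we may also assume
\begin{enumerate}
\item[$(*)_4$] for some $k$, all the sets $g(i)+1$ are $n$-good for all
$n\ge k$.
\end{enumerate}
[Why? By the induction hypothesis, $I$ is a disjoint union of sets $I_k$
$(k<\omega)$ such that $k$ works for all $i\in I_k$. Suppose that for each
$k$ there is a sequence $\langle f^k_\alpha:\alpha<\lambda^+\rangle$ in
$P(g\rest I_k)$ any two terms of which agree only on a set in $J$. Then the
functions $\bigcup_kf^k_\alpha$ contradict $(*)_3$. So for some $k$ there is
no such sequence, and in particular $I_k\notin J$. Restrict $I$, $J$ and $g$
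to $I_k$. Distinct members of a separated family have distinct restrictions,
so $(*)_3$ still holds.]

By $(*)_3$ there is a maximal separated $F\subseteq P(g)$ of size exactly
$\lambda$. Let $n\ge\max\{k,m+2\}$, so that $\beth_n^{|I|}=\beth_n$. We
finish by showing that the set $F$ is $n$-good.

For $i\in I$ let $\{r_{i,\xi}:\xi\le g(i)\}$ witness that $g(i)+1$ is
$n$-good. For $h\in F$ and $X\subseteq I$ with $X\notin J$, define
$r_{h,X}:\kappa_n\to F$ as follows. The value $r_{h,X}(\alpha)$ is the member
of $F$ which agrees on $X$ with $i\mapsto r_{i,h(i)}(\alpha)$, if there is
one, and is arbitrary otherwise. There is at most one such member, as $F$ is
separated. This gives at most $\lambda\cdot2^{|I|}=\lambda$ functions.

Now let $f:\kappa_n\to F$. For each $i$, the function
$\alpha\mapsto f(\alpha)(i)$ is covered by $\{r_{i,\xi}:\xi\in W_i\}$ for
some $W_i\subseteq g(i)+1$ of size $\le\beth_n$. The set
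$W=\prod_iW_i\subseteq P(g)$ has size $\le\beth_n$. By maximality of $F$,
each $w\in W$ agrees with some $h_w\in F$ on some set $X_w\notin J$. For each
$\alpha<\kappa_n$ there is $w\in W$ with $f(\alpha)(i)=r_{i,w(i)}(\alpha)$
for all $i$, and then $f(\alpha)=r_{h_w,X_w}(\alpha)$. So the functions
$r_{h_w,X_w}$, $w\in W$, cover $f$.
\end{proof}

\section{On unsuperstable $T$}

\begin{claim}\label{non}
In each of the following cases $T$ has no superlimit model of cardinality
$\lambda\ge|T|$.

\noindent
1) $T$ is not superstable and $\lambda\ge\beth_\omega$.

\noindent
2) $T$ is not superstable and $\lambda=\lambda^{\aleph_0}$.

\noindent
3) $T$ is unstable and $\lambda\ge\aleph_1$.
\end{claim}

\begin{remark}
Only part (1) is needed for \ref{main}. Parts (2) and (3), which do not use
\S2, supply the remaining cases of \cite[3.1]{Sh:868}.
\end{remark}

\begin{proof}[Proof of \ref{non}(1)]
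Suppose $M$ is superlimit of cardinality $\lambda$. By \ref{cover} fix $n$
such that $\lambda$ is $n$-good, and let $\kappa=\kappa_n$. By Ulam's theorem
choose $S\subseteq\{\delta<\kappa:\cf(\delta)=\aleph_0\}$ such that both $S$
and its complement in this set are stationary. For $\delta\in S$ let
$\eta_\delta$ be an increasing $\omega$-sequence with limit $\delta$.

\mn\underline{Stage A}: The types.

Take a model as in \ref{facts}(2) and identify $\omega$ with a subset of it.
Expand it by tuples of functions $\bar G_k$ with
$\bar G_k(i_0,\dots,i_k)=\bar a_{\langle i_0,\dots,i_k\rangle}$, and then by
Skolem functions. Let $T^*$ be the theory of the expansion, and adopt
\ref{setting}. If $i_0<i'_0<i_1<i'_1<\cdots$ are natural numbers, then
$\bar b_{\langle i_0,i_1,\dots\rangle}$ satisfies, for every $k$,
\[
\varphi_k(\bar x,\bar G_k(i_0,\dots,i_{k-1},i_k))\wedge
\neg\varphi_k(\bar x,\bar G_k(i_0,\dots,i_{k-1},i'_k)).
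\]
By Ramsey's theorem and compactness, $\gC^*$ contains an indiscernible
sequence $e_0,e'_0,e_1,e'_1,\dots,e_\alpha,e'_\alpha,\dots$
$(\alpha<\kappa)$ whose increasing tuples satisfy every formula true of all
increasing tuples from $\omega$. For increasing
$\nu=\langle\alpha_0,\dots,\alpha_k\rangle$ let
\[
\bar e_\nu=(e_{\alpha_0},\dots,e_{\alpha_{k-1}},e_{\alpha_k}),\qquad
\bar e'_\nu=(e_{\alpha_0},\dots,e_{\alpha_{k-1}},e'_{\alpha_k}),
\]
\[
\psi_\nu(\bar x)=\varphi_k(\bar x,\bar G_k(\bar e_\nu))\wedge
\neg\varphi_k(\bar x,\bar G_k(\bar e'_\nu)).
\]
We regard $\psi_\nu$ as a $\tau_T$-formula with parameters
$\bar G_k(\bar e_\nu),\bar G_k(\bar e'_\nu)$. By the choice of the sequence,
$p_\eta=\{\psi_{\eta\rest(k+1)}:k<\omega\}$ is a type for every increasing
$\eta\in{}^\omega\kappa$.

\mn\underline{Stage B}: A copy which omits types.

Apply \ref{free} to $E=\{e_\alpha,e'_\alpha:\alpha<\kappa\}$, the sets
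$A_\delta=\{e_\alpha,e'_\alpha:\alpha\in\Rang(\eta_\delta)\}$ and the types
$p_{\eta_\delta}$, for $\delta\in S$. We get a copy $N$ which includes the
set $B$ of parameters of all the $p_{\eta_\delta}$, and contains a
realization $\bar c_\delta$ of each $p_{\eta_\delta}$. Note that
$|B|\le\kappa$.
\begin{enumerate}
\item[$\circledast_1$] If $\eta\in{}^\omega\kappa$ is increasing and its
limit is not in $S$, then no $\bar c\in N$ realizes $p_\eta$.
\end{enumerate}
[Why? Let $u$ be as in \ref{free}(b) for $\bar c$. For $\delta\in u$ the
sequences $\eta$ and $\eta_\delta$ have different limits, so their ranges
have finite intersection. Hence for some $k$ the ordinal $\eta(k)$ lies in no
$\Rang(\eta_\delta)$ with $\delta\in u$. Let $\nu=\eta\rest(k+1)$. The
elements $e_{\eta(k)},e'_{\eta(k)}$ are adjacent in the sequence and are not
in $A_u$, so $\bar e_\nu\equiv_{A_u}\bar e'_\nu$. Therefore
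$\bar e_\nu\equiv_{\bar c}\bar e'_\nu$, and $\bar c$ does not satisfy
$\psi_\nu$.]

\mn\underline{Stage C}: Every copy realizes limit types.

For tuples $\bar d_l$ $(l<\omega)$ of equal length, let
$\lim_l\tp(\bar d_l/A)$ be the set of $\tau_T$-formulas over $A$ satisfied by
all but finitely many $\bar d_l$. It is a type.
\begin{enumerate}
\item[$\circledast_2$] There is a stationary $S'\subseteq S$ such that $N$
realizes $\lim_l\tp(\bar c_{\delta_l}/B)$ for every sequence
$\langle\delta_l:l<\omega\rangle$ from $S'$.
\end{enumerate}
[Why? Build a continuous chain of copies $\langle N_i:i\le\kappa^+\rangle$.
Given $N_i$, let $\cF_i$ witness that the set of tuples from $N_i$ of length
$\ell g(\bar x)$ is $n$-good. By \ref{obs}(1) choose $N_{i+1}\supseteq N_i$
realizing $\lim_l\tp(f(\alpha_l)/N_i)$ for all $f\in\cF_i$ and all
$\langle\alpha_l:l<\omega\rangle\in{}^\omega\kappa$; these are at most
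$\lambda\cdot\kappa^{\aleph_0}=\lambda$ types. At limit stages the union is a
copy, as $\kappa^+<\lambda$. So $N_{\kappa^+}\cong N$, and moving the chain
by an isomorphism we may assume $N_{\kappa^+}=N$.

Some $N_i$ with $i<\kappa^+$ includes $B$ and all the $\bar c_\delta$. The
function $\delta\mapsto\bar c_\delta$ is covered on $S$ by at most
$\beth_n<\kappa$ members of $\cF_i$. So it agrees with one of them on a
stationary $S'\subseteq S$, and $N_{i+1}$ realizes the required types.]

\mn\underline{Stage D}: The contradiction.

Call a finite sequence $\nu$ \emph{heavy} if
$\{\delta\in S':\nu\triangleleft\eta_\delta\}$ is stationary. The empty
sequence is heavy. If $\nu$ is heavy and $\gamma<\kappa$, then $\nu$ has a
heavy proper extension $h(\nu,\gamma)$ with last entry $>\gamma$. Indeed, for
each $\delta>\gamma$ in the stationary set, $\eta_\delta$ has an initial
segment which properly extends $\nu$ and ends above $\gamma$. By Fodor's
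lemma one such segment serves stationarily many $\delta$.

The ordinals $<\kappa$ closed under $h$ form a club. Choose in it
$\delta_*\notin S$ of cofinality $\aleph_0$, and let
$\langle\gamma_l:l<\omega\rangle$ increase to $\delta_*$. Put
$\nu_0=\langle\rangle$, $\nu_{l+1}=h(\nu_l,\gamma_l)$ and
$\eta=\bigcup_l\nu_l$. Then $\eta$ is increasing with limit $\delta_*$.

Pick $\delta_l\in S'$ with $\nu_l\triangleleft\eta_{\delta_l}$. For $l>k$ we
have $\psi_{\eta\rest(k+1)}\in p_{\eta_{\delta_l}}$, so this formula is over
$B$ and is satisfied by $\bar c_{\delta_l}$. Thus
$p_\eta\subseteq\lim_l\tp(\bar c_{\delta_l}/B)$. By $\circledast_2$ the model
$N$ realizes $p_\eta$, contradicting $\circledast_1$.
\end{proof}

This completes the proof of \ref{main}. We turn to the two supplements. In
both we suppose that a superlimit model of cardinality $\lambda$ exists.

\begin{proof}[Proof of \ref{non}(2)]
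Carry out Stage A with $\kappa=\omega$, and let $\eta$ be the identity on
$\omega$. Apply \ref{free} to the sets $A_s=\{e_k,e'_k:k\le s\}$
$(s<\omega)$, their union $E$, and empty types. The resulting copy includes
the parameters of $p_\eta$. It omits $p_\eta$ by the proof of
$\circledast_1$, as each $A_u$ is finite.

On the other hand, there are only $\lambda^{\aleph_0}=\lambda$ countable
types over a copy. So \ref{obs}(1) gives a continuous $\omega_1$-chain of
copies in which each successor realizes all countable types over its
predecessor. The union is a copy realizing every countable type over itself,
a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{non}(3)]
If $\lambda$ is regular, let $\theta=\aleph_1$ and $\mu_\delta=\lambda$ for
limit $\delta<\theta$. If $\lambda$ is singular, let $\theta=\cf(\lambda)^+$.
By Ulam's theorem choose regular uncountable $\mu_\delta<\lambda$, for limit
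$\delta<\theta$, so that $\{\delta:\mu_\delta>\mu\}$ is stationary for every
$\mu<\lambda$. Form a linear order $L$ from $\theta$ by inserting,
immediately before each limit $\delta$, a decreasing sequence
$\langle t_{\delta,j}:j<\mu_\delta\rangle$. So $|L|\le\lambda$.

Let $\varphi$ be as in \ref{facts}(1), and let $T^*$ be any complete
Skolemization of $T$ of size $|T|$. In $\gC^*$ take an indiscernible sequence
$\langle\bar a_s:s\in L\rangle$ with
$\models\varphi[\bar a_s,\bar a_t]\Leftrightarrow s<t$. Apply \ref{free} to
the sets $A_s=\Rang(\bar a_s)$ $(s\in L)$, their union $E$, and empty types.
We get a copy $N$ containing all the $\bar a_s$. A finite subset of $L$
misses an interval around any gap, so:
\begin{enumerate}
\item[$\boxplus_1$] for $\bar c\in N$ and limit $\delta<\theta$, the
$\bar a_\alpha$ for large $\alpha<\delta$ and the $\bar a_{t_{\delta,j}}$ for
large $j<\mu_\delta$ all have the same type over $\bar c$.
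\end{enumerate}

Next build a chain of copies $\langle N_l:l<\omega\rangle$. List the tuples
of length $\ell g(\bar x)$ from $N_l$ in order type $\lambda$. Let $\cB_l$ be
the family of proper initial segments of the lists for $N_0,\dots,N_l$. For
$B\in\cB_l$ and $\bar b\in N_l$, let $q^l_{B,\bar b}(\bar y)$ consist of:
\begin{enumerate}
\item[$(a)$] $\varphi(\bar d,\bar y)$, for each $\bar d\in B$ with
$\models\varphi[\bar d,\bar b]$;
\item[$(b)$] $\neg\varphi(\bar b',\bar y)$, for each $\bar b'\in N_l$ such
that $\models\varphi[\bar b',\bar d]\leftrightarrow\varphi[\bar b,\bar d]$
for all $\bar d\in B$.
\end{enumerate}
By \ref{obs}(1) let $N_{l+1}\supseteq N_l$ realize all the consistent
$q^l_{B,\bar b}$. The union of the chain is a copy, so we may assume it is
$N$.
\begin{enumerate}
\item[$\boxplus_2$] There are $k$, $B\in\cB_k$ and a limit $\delta<\theta$
such that $|B|<\mu_\delta$ and $\bar a_\alpha\in B$ for cofinally many
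$\alpha<\delta$.
\end{enumerate}
[Why? Some $N_k$ contains $\bar a_\alpha$ for $\theta$ many $\alpha<\theta$.
If $\lambda$ is regular, some $B\in\cB_k$ contains the first $\omega$ of
these; let $\delta$ be the limit of their indices. If $\lambda$ is singular,
some $B\in\cB_k$ contains $\theta$ of them, as $\theta>\cf(\lambda)$ is
regular; let $\delta$ be a limit point of their indices with
$\mu_\delta>|B|$.]

Write $\bar b_j=\bar a_{t_{\delta,j}}$. Since $\mu_\delta>|B|$ is regular,
$\boxplus_1$ gives $j_0<\mu_\delta$ with the following property: for each
$\bar d\in B$, all $\bar b_j$ with $j\ge j_0$ have the same type over
$\bar d$ as $\bar a_\alpha$ has for large $\alpha<\delta$. Since $\mu_\delta$
is also uncountable, some $N_l$ with $l\ge k$ contains $\bar b_j$ for
unboundedly many $j\ge j_0$. Let $\bar b$ be one of these, and let
$q=q^l_{B,\bar b}$.

The set $q$ contains $\varphi(\bar a_\alpha,\bar y)$ for cofinally many
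$\alpha<\delta$, and $\neg\varphi(\bar b_j,\bar y)$ for unboundedly many $j$.
So by $\boxplus_1$ it is not realized in $N$. But any finite part of $q$ is
satisfied by $\bar a_\alpha$, if $\alpha<\delta$ is large enough and
$\bar a_\alpha\in B$. For the formulas in $(a)$ this holds by the choice of
$j_0$. For those in $(b)$ it holds because $\bar a_\alpha\in B$ and
$\models\neg\varphi[\bar b,\bar a_\alpha]$. Hence $q$ is consistent and
$N_{l+1}$ realizes it, a contradiction.
\end{proof}

\end{document}
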